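\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}

\title{The Exact Deficiency Between Gaussian Channels\\ and the Optimality of Linear Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well one vector Gaussian channel can be imitated by post-processing the output of another when their common input is Gaussian. The least average Kullback--Leibler divergence in this task is the weighted output deficiency, which defines the deficiency-based partial information decomposition. Earlier work restricts the post-processing to linear Gaussian kernels and approximates the resulting nonconvex problem. We determine the deficiency exactly, in all dimensions and over all Markov kernels. The optimal kernel is linear Gaussian and essentially unique. The deficiency is the value of a concave log-determinant program, which we solve in closed form in two regimes. We also show that a linear Gaussian kernel is optimal under the R\'enyi divergence of every finite positive order. In contrast, under total variation, affine Gaussian kernels are strictly suboptimal in every scalar problem where the available channel is informative but weaker than the target.
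\end{abstract}

\section{Introduction and System Model}\label{sec:intro}

In neuroscience, multimodal learning and statistical decision theory, one often asks whether an observation carries information about a message that a second observation lacks. If the first observation can be simulated from the second without access to the message, then it offers no advantage in any decision problem \cite{Blackwell}. For vector observations, exact simulation is typically impossible in both directions. The smallest achievable simulation error, called the deficiency, then measures the information that is unique to each observation \cite{Banerjee,VS}.

We consider a message $M\in\R^d$ and two observations
\begin{align}\label{eq:model}
X=HM+N\in\R^n,\qquad Y=GM+N'\in\R^k,
\end{align}
where $M$, $N$ and $N'$ are standard Gaussian vectors and each noise is independent of $M$. Only the laws of the pairs $(M,X)$ and $(M,Y)$ will matter. Any two nondegenerate Gaussian pairs with a common $M$ take the form \eqref{eq:model} after invertible affine changes of the three variables. The component of $X$ orthogonal to the range of $H$ is independent noise, which can be discarded and regenerated at will. Hence, without loss of generality, $H$ has full row rank.

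A simulator observes $X=x$ and draws $Y'\in\R^k$ from a Markov kernel $K(\cdot|x)$. Let $\varphi$ denote the standard Gaussian density and define
\begin{align}\label{eq:Q}
Q^K_s=\int K(\cdot|x)\,\varphi(x-s)\,dx,\qquad s\in\R^n .
\end{align}
Given $M=m$, the output $Y'$ has law $Q^K_{Hm}$. The law to be imitated is $P_m=\N(Gm,I)$, whose density we denote by $p(y|m)$. All logarithms are natural.

\begin{definition}[\cite{Banerjee,VS}]
The weighted output deficiency of $X$ with respect to $Y$ is
\begin{align}\label{eq:def}
\delta=\inf_K J(K),\qquad J(K)=\E\big[D(P_M\,\|\,Q^K_{HM})\big],
\end{align}
where $D$ is the Kullback--Leibler divergence and the infimum is over all Markov kernels.
\end{definition}

For a pair $(T,S)$ with $S\succ0$ and $S\succeq TT^\top$, the \emph{linear Gaussian kernel} $K_{T,S}$ is given by
\begin{align}\label{eq:lin}
K_{T,S}(\cdot|x)=\N(Tx,\,S-TT^\top).
\end{align}
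It yields $Q_s^{K_{T,S}}=\N(Ts,S)$. We ask whether such kernels attain \eqref{eq:def}, and what the value of $\delta$ is.

\begin{remark}\label{rem:pid}
Let $\delta'$ be the deficiency with the roles of $X$ and $Y$ exchanged. The deficiency-based partial information decomposition ($\delta$-PID) defines the redundant information as $\min\{I(M;Y)-\delta,\ I(M;X)-\delta'\}$. The unique and synergistic parts then follow from ordinary mutual informations. Thus, the two deficiencies determine the entire decomposition.
\end{remark}

\begin{remark}
Gaussian optimality is often proved by replacing the optimized law with a Gaussian law of the same covariance and invoking maximum entropy. That argument does not apply to \eqref{eq:def}. The optimized law is the \emph{second} argument of the divergence, so the objective is a cross-entropy and contains no entropy of $Y'$.
\end{remark}

\subsection{Literature Review}

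Le Cam introduced deficiency as a quantitative form of Blackwell's order, using the total variation distance and the worst-case parameter \cite{LeCam,Torgersen}. For linear normal experiments, the order is characterized in \cite{HansenTorgersen} and the worst-case deficiency is computed in \cite{Swensen}. That problem is invariant under translations of the parameter, and a simulator must be accurate for arbitrarily large messages. A prior removes this invariance and lets the simulator trade bias against variance. Deficiencies based on other divergences are developed in \cite{Raginsky}.

Partial information decomposition originates in \cite{WilliamsBeer}. A widely used definition of unique information minimizes a conditional mutual information over the couplings of $(M,X)$ and $(M,Y)$ \cite{BROJA}. Decompositions based on deficiencies are proposed in \cite{Banerjee}; see also \cite{BanerjeeMontufar}.

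For Gaussian variables, the coupling-based decomposition is now well understood. Scalar messages are treated in \cite{Barrett}. For vector messages, the optimality of Gaussian couplings was conjectured in \cite{VenkateshNeurIPS} and proved in \cite{Zhao}, and a closed form is given in \cite{Sheelo}. Redundancy and synergy defined through the Blackwell order are characterized in \cite{Kolchinsky}. These results optimize mutual informations under exact constraints, and they do not determine \eqref{eq:def}.

The closest work is that of Venkatesh and Schamberg \cite{VS}, who study \eqref{eq:def} for the model \eqref{eq:model}. They restrict the infimum to linear Gaussian kernels. As the restricted problem is nonconvex in the gain and the noise covariance, they select a kernel through a convex surrogate, which gives an upper bound on $\delta$. To our knowledge, it has remained open whether the restriction is lossless and how the deficiency can be computed exactly.

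Our proofs use two known tools. The first is the semi-log-convexity of Gaussian convolutions, which is exploited for instance in \cite{EldanLee}. The second is the likelihood ratio condition that characterizes reverse information projections \cite{CsiszarTusnady,Li}, for which \cite{Larsson} gives a general treatment and a R\'enyi analogue. We prove the forms that we need in the appendix.

\subsection{Contributions of the Manuscript}

\begin{itemize}
\item We settle both questions in Theorem~\ref{thm:KL}. The unique optimal kernel is linear Gaussian, and $\delta$ is the value of a concave program. Consequently, the Gaussian $\delta$-PID can be computed by convex optimization with no approximation. The main step is a converse that compares an arbitrary simulator with the Bayes predictor of $Y$ in an auxiliary Gaussian channel.
\item We obtain closed forms in Corollary~\ref{cor:closed}. Corollary~\ref{cor:robust} shows that joint processing of independent problems does not help and that the Gaussian prior is least favorable.
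\item We extend the optimality of linear Gaussian kernels to R\'enyi divergences in Theorem~\ref{thm:Renyi}. Theorem~\ref{thm:TV} shows that it fails for total variation.
\end{itemize}

\subsection{Organization of the Manuscript}

Sections~\ref{sec:KL}, \ref{sec:Renyi} and \ref{sec:TV} treat the Kullback--Leibler, R\'enyi and total variation criteria, respectively. Section~\ref{sec:num} contains examples, and Section~\ref{sec:conc} concludes. Two supporting lemmas are proved in Appendix~\ref{sec:app}.

\section{Kullback--Leibler Deficiency}\label{sec:KL}

For an $n\times n$ matrix $\Lambda\succeq0$, consider the auxiliary observation
\begin{align}
Z=HM+\xi,\qquad \xi\sim\N(0,\Lambda),
\end{align}
where $\xi$ is independent of $(M,Y)$. The conditional law of $Y$ given $Z$ is $\N(T_\Lambda Z,S_\Lambda)$, with
\begin{align}
T_\Lambda&=GH^\top(HH^\top+\Lambda)^{-1},\label{eq:T}\\
S_\Lambda&=I+GG^\top-GH^\top(HH^\top+\Lambda)^{-1}HG^\top.\label{eq:S}
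\end{align}
Note that $I\preceq S_\Lambda\preceq I+GG^\top$. Define
\begin{align}\label{eq:Psi}
\Psi(\Lambda)=\log\det S_\Lambda-\Tr\Lambda=2I(M;Y|Z)-\Tr\Lambda .
\end{align}

\begin{theorem}\label{thm:KL}
\begin{enumerate}
\item[(i)] The function $\Psi$ is concave and attains its maximum on the positive semidefinite cone. Moreover,
\begin{align}\label{eq:main}
\delta=\tfrac12\max_{\Lambda\succeq0}\Psi(\Lambda).
\end{align}
\item[(ii)] If $\Lambda$ is a maximizer, then $S_\Lambda\succeq T_\Lambda T_\Lambda^\top$, and the linear Gaussian kernel $K^*=K_{T_\Lambda,S_\Lambda}$ satisfies $J(K^*)=\delta$.
\item[(iii)] Every kernel with $J(K)=\delta$ satisfies $K(\cdot|x)=K^*(\cdot|x)$ for almost every $x$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
We first show that $\Psi(\Lambda)/2$ is a lower bound on $J(K)$ for every $\Lambda$ and every $K$. We then show that the first-order conditions for maximizing $\Psi$ produce a kernel that meets this bound.

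\emph{Converse.} Fix $\Lambda\succeq0$ and a kernel $K$ with $J(K)<\infty$. Let $q(y|s)=q_0(y)r(y,s)$ be the density of the absolutely continuous part of $Q^K_s$ given by Lemma~\ref{lem:density} of Appendix~\ref{sec:app}. Since $p>0$ and $J(K)<\infty$, we have $q_0>0$ almost everywhere, and
\begin{align}\label{eq:cross}
J(K)=-h(Y|M)-\E[\log q(Y|HM)],
\end{align}
where $h(\cdot|\cdot)$ is conditional differential entropy.

By the same lemma, $s\mapsto\log q(y|s)+\|s\|^2/2$ is finite and convex whenever $q_0(y)>0$. Given $(M,Y)$, the vector $Z$ has mean $HM$ and covariance $\Lambda$. Jensen's inequality therefore yields
\begin{align}\label{eq:jensen}
\log q(Y|HM)\le \E[\log q(Y|Z)\,|\,M,Y]+\tfrac12\Tr\Lambda .
\end{align}
Let $\pi(y|z)$ be the density of $\N(T_\Lambda z,S_\Lambda)$. From $\log u\le u-1$ we get
\begin{align}\label{eq:gibbs}
\log q(Y|Z)\le\log\pi(Y|Z)+\frac{q(Y|Z)}{\pi(Y|Z)}-1 .
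\end{align}
Since $\pi$ is the true conditional density of $Y$ given $Z$,
\begin{align*}
\E\left[\frac{q(Y|Z)}{\pi(Y|Z)}\right]=\E\left[\int q(y|Z)\,dy\right]\le1 .
\end{align*}
Thus, the right side of \eqref{eq:gibbs} is integrable and has mean at most $-h(Y|Z)$. Combining \eqref{eq:cross}--\eqref{eq:gibbs} gives
\begin{align}\label{eq:converse}
J(K)\ge h(Y|Z)-h(Y|M)-\tfrac12\Tr\Lambda=\tfrac12\Psi(\Lambda).
\end{align}

\emph{Achievability.} As $HH^\top\succ0$, the function $\Psi$ is smooth on a neighborhood of the positive semidefinite cone. Matrix inversion is operator convex, so $S_\Lambda$ is concave in the Loewner order. Since $\log\det$ is concave and increasing, $\Psi$ is concave. The bound $S_\Lambda\preceq I+GG^\top$ shows that $\Psi\to-\infty$ as $\Tr\Lambda\to\infty$. Hence a maximizer exists.

Let $\Lambda$ be a maximizer, and write $T=T_\Lambda$ and $S=S_\Lambda$. Differentiating \eqref{eq:S} gives $dS=T\,d\Lambda\,T^\top$, so that $\nabla\Psi(\Lambda)=T^\top S^{-1}T-I$. The first-order conditions on the cone are
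\begin{align}\label{eq:kkt}
T^\top S^{-1}T\preceq I,\qquad \Tr(\Lambda T^\top S^{-1}T)=\Tr\Lambda .
\end{align}
The first condition says that $S^{-1/2}T$ is a contraction. This is equivalent to $TT^\top\preceq S$, so $K^*=K_{T,S}$ is a valid kernel.

The residual $Y-TZ$ has covariance $S$, and it is the sum of the independent vectors $Y-THM$ and $-T\xi$. Therefore, $Y-THM$ has covariance $S-T\Lambda T^\top$. As $K^*$ simulates the channel $\N(THm,S)$, we obtain
\begin{align*}
2J(K^*)&=\log\det S+\Tr\big(S^{-1}(S-T\Lambda T^\top)\big)-k\\
&=\log\det S-\Tr(\Lambda T^\top S^{-1}T)\\
&=\Psi(\Lambda),
\end{align*}
where the last step uses the second condition in \eqref{eq:kkt}. Together with \eqref{eq:converse}, this proves (i) and (ii). Part (iii) follows from Lemma~\ref{lem:ratio} of Appendix~\ref{sec:app}.
\end{IEEEproof}

\begin{remark}
By a Schur complement, $2\delta$ is the maximum of $\log\det S-\Tr\Lambda$ over $S\succ0$ and $\Lambda\succeq0$ subject to
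\begin{align*}
\begin{bmatrix}I+GG^\top-S&GH^\top\\ HG^\top&HH^\top+\Lambda\end{bmatrix}\succeq0 .
\end{align*}
This is a determinant maximization problem with linear matrix inequality constraints, to which interior-point methods apply \cite{VBW}. By \eqref{eq:converse}, every feasible point certifies a lower bound against all nonlinear simulators.
\end{remark}

To solve the program explicitly, introduce the covariances of $HM$ before and after $Y$ is observed:
\begin{align*}
A=HH^\top,\qquad B=H(I+G^\top G)^{-1}H^\top .
\end{align*}
They satisfy $A\succeq B\succ0$. Let
\begin{align}\label{eq:W}
\Delta=A-B,\qquad W=\tfrac12\big((\Delta^2+4\Delta)^{1/2}-\Delta\big).
\end{align}
For a symmetric matrix $C$, let $C_+$ be the matrix obtained by setting its negative eigenvalues to zero.

\begin{corollary}\label{cor:closed}
For every $\Lambda\succeq0$,
\begin{align}\label{eq:wiretap}
\Psi(\Lambda)=\log\frac{\det(I+GG^\top)\det(B+\Lambda)}{\det(A+\Lambda)}-\Tr\Lambda .
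\end{align}
If $W\succeq B$, or if $AB=BA$, then the maximum in \eqref{eq:main} is attained at
\begin{align}\label{eq:closed}
\Lambda=(W-B)_+ .
\end{align}
In particular, \eqref{eq:closed} applies to every $G$ when $X$ is scalar or $HH^\top$ is a multiple of the identity.
\end{corollary}

\begin{IEEEproof}
The covariance determinant of $(Y,Z)$ can be factored by conditioning on either vector. This gives
\begin{align*}
\det(A+\Lambda)\det S_\Lambda=\det(I+GG^\top)\det(B+\Lambda),
\end{align*}
and hence \eqref{eq:wiretap}. It follows that
\begin{align*}
\nabla\Psi(\Lambda)=(B+\Lambda)^{-1}-(A+\Lambda)^{-1}-I .
\end{align*}
By concavity, it suffices to verify $\nabla\Psi\preceq0$ and $\Lambda\nabla\Psi=0$. From \eqref{eq:W}, the matrix $W$ commutes with $\Delta$ and satisfies $W(W+\Delta)=\Delta$.

If $W\succeq B$, then $B+\Lambda=W\succ0$ and $A+\Lambda=W+\Delta$. The gradient therefore vanishes.

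If $AB=BA$, then $B$, $\Delta$ and $W$ have a common eigenbasis, with eigenvalues $b_i$, $\Delta_i$ and $w_i$. When $w_i\ge b_i$, the $i$th diagonal entry of the gradient vanishes as before. When $w_i<b_i$, the $i$th entry of $\Lambda$ is zero. That of the gradient is $\Delta_i/(b_i(b_i+\Delta_i))-1$, which is negative because $\Delta_i=w_i(w_i+\Delta_i)$.
\end{IEEEproof}

\begin{remark}
Up to an additive constant, \eqref{eq:wiretap} is the power Lagrangian of a degraded Gaussian wiretap channel with input covariance $\Lambda$ and noise covariances $B$ and $A$. The case $W\succ B$ corresponds to the known full-rank solution of that matrix problem \cite{Loyka}.
\end{remark}

\begin{corollary}\label{cor:robust}
\begin{enumerate}
\item[(i)] The deficiency of a product of independent instances of \eqref{eq:model} is the sum of their deficiencies. It is attained by processing the instances separately.
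\item[(ii)] Let $\mathcal P$ be the set of all priors with $\E[MM^\top]\preceq I$, and let $J_\nu(K)$ be the objective in \eqref{eq:def} under the prior $\nu$. Then
\begin{align*}
\min_K\sup_{\nu\in\mathcal P}J_\nu(K)=\max_{\nu\in\mathcal P}\inf_K J_\nu(K)=\delta .
\end{align*}
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
For (i), the block diagonal matrix formed from the individual maximizers satisfies \eqref{eq:kkt}. It is thus a maximizer for the product. For (ii), the divergence incurred by $K^*$ at the message $m$ is a constant plus $\frac12\|S^{-1/2}(G-TH)m\|^2$. Hence $J_\nu(K^*)\le\delta$ for every $\nu\in\mathcal P$. Under the standard Gaussian prior, every kernel incurs at least $\delta$.
\end{IEEEproof}

\section{R\'enyi Deficiency}\label{sec:Renyi}

We next compare the joint laws of $(M,Y)$ and $(M,Y')$ by the R\'enyi divergence of order $\alpha\in(0,1)\cup(1,\infty)$. With $q$ as in Lemma~\ref{lem:density}, this divergence is
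\begin{align}
J_\alpha(K)&=\frac{\log\mathcal Z_\alpha(K)}{\alpha-1},\label{eq:Ja}\\
\mathcal Z_\alpha(K)&=\iint\varphi(m)\,p(y|m)^\alpha q(y|Hm)^{1-\alpha}\,dy\,dm .\nonumber
\end{align}

\begin{theorem}\label{thm:Renyi}
For every $\alpha\in(0,1)\cup(1,\infty)$, the minimum of $J_\alpha$ over all Markov kernels is finite and is attained by a linear Gaussian kernel. The minimizer is unique up to a null set of inputs.
\end{theorem}

\begin{IEEEproof}
We find the best linear Gaussian kernel and show that it solves a Kullback--Leibler problem for a tilted Gaussian law. Theorem~\ref{thm:KL} then extends its optimality to all kernels.

Parametrize the kernels \eqref{eq:lin} by $\theta=(\Omega,\Gamma)=(S^{-1},S^{-1}T)$. The parameter set is
\begin{align*}
\Theta=\{(\Omega,\Gamma):\ \Omega\succ0,\ \Gamma^\top\Omega^{-1}\Gamma\preceq I\}.
\end{align*}
Up to a constant, the simulated density $q_\theta$ satisfies
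\begin{align*}
-2\log q_\theta(y|s)={}&y^\top\Omega y-2y^\top\Gamma s\\
&+s^\top\Gamma^\top\Omega^{-1}\Gamma s-\log\det\Omega .
\end{align*}
The map $(\Omega,v)\mapsto v^\top\Omega^{-1}v$ is jointly convex. Hence $\Theta$ is convex, and $-\log q_\theta(y|s)$ is convex in $\theta$.

We claim that $J_\alpha$ attains a finite minimum on $\Theta$. It is finite at $T=0$, $S=cI$ for large $c$, because $p$ is bounded and $Y$ is Gaussian. The R\'enyi divergence is lower semicontinuous and obeys the data processing inequality \cite{vanErven}. In particular, $J_\alpha$ is at least the divergence between the marginal laws of $Y$ and $Y'$. The covariance of $Y'$ is $S+THH^\top T^\top$, which lies between $S$ and $(1+\|H\|^2)S$. If an eigenvalue of $S$ tends to $0$ or $\infty$, projection on the corresponding eigenvector shows that $J_\alpha\to\infty$. Since also $TT^\top\preceq S$, the sublevel sets are compact, and the claim follows.

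Let $\theta^*$ be a minimizer on $\Theta$, with kernel $K^*$ and simulated density $q^*$. Let $R$ be the probability law of $(M,Y)$ with density
\begin{align*}
\varphi(m)\,p(y|m)^\alpha q^*(y|Hm)^{1-\alpha}\big/\mathcal Z_\alpha(K^*).
\end{align*}
This density is an integrable exponential of a quadratic form. Thus, the form is negative definite and $R$ is a nondegenerate centered Gaussian law. The form stays negative definite for $\theta$ near $\theta^*$, so we may differentiate \eqref{eq:Ja} under the integral. At $\theta=\theta^*$ we get
\begin{align*}
\nabla_\theta J_\alpha=\nabla_\theta\,\E_R[-\log q_\theta(Y|HM)] .
\end{align*}
Hence $\theta^*$ satisfies the first-order condition on $\Theta$ for the convex function $\theta\mapsto\E_R[-\log q_\theta(Y|HM)]$, and so minimizes it.

Now apply Theorem~\ref{thm:KL} with $(M,Y)\sim R$ and the same channel $X=HM+N$. This is allowed because invertible linear changes of $M$ and $Y$ bring the model to the form \eqref{eq:model} and preserve the class of linear Gaussian kernels. The theorem shows that $K^*$, being optimal within that class, is Kullback--Leibler optimal under $R$ among all kernels.

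Let $K$ be any kernel, and put $L=q(Y|HM)/q^*(Y|HM)$. Lemma~\ref{lem:ratio} gives $\E_R[L]\le1$. Moreover,
\begin{align*}
J_\alpha(K)-J_\alpha(K^*)=\frac{\log\E_R[L^{1-\alpha}]}{\alpha-1}.
\end{align*}
The function $u\mapsto u^{1-\alpha}$ is strictly concave and increasing for $\alpha<1$, and strictly convex and decreasing for $\alpha>1$. In both cases, Jensen's inequality shows that the right side is nonnegative, with equality only if $L=1$ almost surely. In that event, Lemma~\ref{lem:ratio} gives $K=K^*$ almost everywhere.
\end{IEEEproof}

\section{Total Variation Deficiency}\label{sec:TV}

The optimality of linear simulation depends on the criterion. Consider the scalar model with gains $H=\eta$ and $G=g$, and let
\begin{align*}
J_{\mathrm{TV}}(K)=\E\Big[\sup_{\mathcal B}\big|P_M(\mathcal B)-Q^K_{\eta M}(\mathcal B)\big|\Big],
\end{align*}
where the supremum is over Borel sets. We may take both gains to be nonnegative. Exact simulation is possible when $g\le\eta$.

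\begin{theorem}\label{thm:TV}
Let $g>\eta>0$. The minimum of $J_{\mathrm{TV}}$ over the affine Gaussian kernels $\N(Tx+b,v)$, $v\ge0$, is strictly larger than its infimum over all kernels.
\end{theorem}

\begin{IEEEproof}
Put $t=T\eta$ and $S=T^2+v$, so that the simulated channel is $\N(tm+b,S)$. The objective equals $1$ for $S=0$, and it is continuous and smaller than $1$ for $S>0$. It tends to $1$ when $S\to0$, when $S\to\infty$, and when $|b|\to\infty$ with $S$ bounded. Hence there is a best affine Gaussian kernel $K$, and it has $S>0$. Suppose that $K$ is optimal among all kernels.

Let $\mathcal E_y=\{m:q(y|\eta m)<p(y|m)\}$, and set
\begin{align*}
a=g^2-t^2/S\ge g^2-\eta^2>0 .
\end{align*}
Completing the square in $m$ shows that $\mathcal E_y$ is the open interval whose center $c(y)$ and half-length $\rho(y)$ are given by
\begin{align*}
c(y)&=\frac{gy-t(y-b)/S}{a},\\
\rho(y)^2&=\frac1a\left(\log S+\frac{((g-t)y-gb)^2}{aS}\right)_+ .
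\end{align*}
Let $c_1$ be the slope of $c$. There are two possibilities:
\begin{enumerate}
\item[(a)] If $t=g$, then $S\ge g^2/\eta^2>1$. Hence $\rho$ is a positive constant and $c_1=1/g$.
\item[(b)] If $t\ne g$, then $\rho(y)^2=r^2(y-y_0)^2+e$ for large $y$, with constants $r>0$, $y_0$ and $e$.
\end{enumerate}
Given $X=x$, the message has law $\N(\mu x,\sigma^2)$, where $\mu=\eta/(1+\eta^2)$ and $\sigma^2=1/(1+\eta^2)$. Define the continuous function
\begin{align*}
F(x,y)=\Pr\{M\in\mathcal E_y\,|\,X=x\}.
\end{align*}

Let $K'$ be a kernel whose simulated laws are absolutely continuous. We have $J_{\mathrm{TV}}=\iint\varphi(m)(p-q)_+\,dy\,dm$, and the set $\{p=q\}$ is null. By dominated convergence, the right derivative of $J_{\mathrm{TV}}((1-\epsilon)K+\epsilon K')$ at $\epsilon=0$ equals
\begin{align*}
\E\left[\int F(X,y)\,K(dy|X)-\int F(X,y)\,K'(dy|X)\right].
\end{align*}
This derivative must be nonnegative. We may take $K'$ to be a narrow uniform law around a rational point on any measurable set of inputs, and equal to $K$ elsewhere. It follows that, for almost every $x$, the law $K(\cdot|x)$ is concentrated on the maximizers of $F(x,\cdot)$.

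Suppose first that $v>0$. Then $K(\cdot|x)$ has full support, so $F(x,y)$ does not depend on $y$. Gaussian convolution is injective on bounded functions, so $\mathcal E_y$ does not depend on $y$ either. This contradicts both (a) and (b).

Suppose next that $v=0$, so that $T\ne0$. By continuity, $y=Tx+b$ maximizes $F(x,\cdot)$ for every $x$. Along this line, $u=c(y)-\mu x$ is an affine function of $y$. For large $y$, the condition $\partial_yF=0$ reads
\begin{align}\label{eq:foc}
c_1+\rho'=(c_1-\rho')\exp\big(2u\rho/\sigma^2\big).
\end{align}
In case (a), this forces $u\equiv0$. However, the slope of $u$ as a function of $x$ is $T/g-\mu=1/\eta-\mu>0$, a contradiction.

In case (b), we have $\rho'>0$ for large $y$. By \eqref{eq:foc}, both $c_1+\rho'$ and $c_1-\rho'$ are then nonzero. The formula for $\rho$ shows that each of them either has a nonzero limit or is asymptotic to a nonzero multiple of $y^{-2}$. Taking logarithms in \eqref{eq:foc} gives $u\rho=O(\log y)$. Since $\rho\sim ry$ and $u$ is affine, we get $u\equiv0$. But then \eqref{eq:foc} gives $\rho'=0$, again a contradiction.
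\end{IEEEproof}

\section{Numerical Examples}\label{sec:num}

\subsection{Scalar Channels}

Let $H^2=2/3$ and $G^2=3$, with positive gains. Then $A=2/3$, $B=1/6$ and $W=1/2$, so Corollary~\ref{cor:closed} gives $\Lambda=1/3$. The optimal simulator is the deterministic map $Y'=\sqrt2\,X$, and
\begin{align*}
\delta=\tfrac12\big(\log2-\tfrac13\big).
\end{align*}
Table~\ref{tab} compares it with two natural alternatives. The optimal map reproduces only two thirds of the conditional mean of $Y$. In exchange, its conditional variance is $2$, against $9/2$ for the unbiased map.

\begin{table}[h]
\caption{Simulation error for $H^2=2/3$ and $G^2=3$.}\label{tab}
\centering
\begin{tabular}{l|c}
Kernel & $J(K)$ in nats\\\hline
Sample from $P_{Y|X}$ (independent $N$, $N'$) & $0.425$\\
Unbiased map $Y'=(G/H)X$ & $0.363$\\
Optimal map $Y'=\sqrt2\,X$ & $0.180$
\end{tabular}
\end{table}

\subsection{Multidimensional Channels}

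Consider the noncommuting matrices
\begin{align*}
A=\begin{bmatrix}3/4&1/8\\1/8&19/12\end{bmatrix},\qquad
B=\begin{bmatrix}1/4&1/8\\1/8&1/4\end{bmatrix}.
\end{align*}
They arise from $H=A^{1/2}$ and $G^\top G=A^{1/2}B^{-1}A^{1/2}-I$. Here $\Delta=\mathrm{diag}(1/2,4/3)$ and $W=\mathrm{diag}(1/2,2/3)\succ B$, so $\Lambda=W-B$. Since $\det(I+GG^\top)=\det A/\det B=25$, formula \eqref{eq:wiretap} yields
\begin{align*}
\delta=\tfrac12\big(\log\tfrac{25}{6}-\tfrac23\big)\approx0.380 .
\end{align*}

\section{Conclusion}\label{sec:conc}

We have determined the weighted output deficiency between vector Gaussian channels with a Gaussian input. Linear Gaussian simulation is optimal among all kernels, and the deficiency is the value of a concave program. This gives the exact $\delta$-PID of nondegenerate Gaussian vectors. Linear simulation remains optimal for R\'enyi divergences but not for total variation. The optimal kernel under total variation remains to be found, even for scalar channels.

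\appendices
\section{Supporting Results}\label{sec:app}

The first lemma records the regularity that the channel noise imposes on every simulator. It makes no assumption on $K$.

\begin{lemma}\label{lem:density}
For every kernel $K$, there are measurable functions $q_0\ge0$ and $0<r<\infty$ such that $q(y|s)=q_0(y)r(y,s)$ is a Lebesgue density of the absolutely continuous part of $Q^K_s$ for every $s\in\R^n$. In particular, $\int q(y|s)\,dy\le1$. Moreover, $s\mapsto\log r(y,s)+\|s\|^2/2$ is convex for every $y$.
\end{lemma}

\begin{IEEEproof}
Disintegrate the probability measure $\varphi(x)\,dx\,K(dy|x)$ as $Q^K_0(dy)\,\kappa(dx|y)$. Its first marginal is standard Gaussian, so $\int e^{\|x\|^2/4}\kappa(dx|y)<\infty$ for $Q_0^K$-almost every $y$. Redefine $\kappa$ as a point mass at the origin on the exceptional set. Then
\begin{align*}
r(y,s)=e^{-\|s\|^2/2}\int e^{s^\top x}\,\kappa(dx|y)
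\end{align*}
is positive and finite. Since $\varphi(x-s)=\varphi(x)e^{s^\top x-\|s\|^2/2}$, definition \eqref{eq:Q} gives $Q^K_s(dy)=r(y,s)Q^K_0(dy)$. Take $q_0$ to be the density of the absolutely continuous part of $Q^K_0$. Finally, $\log r(y,s)+\|s\|^2/2$ is a cumulant generating function in $s$ and is therefore convex.
\end{IEEEproof}

The second lemma is the likelihood ratio condition for a reverse information projection \cite{CsiszarTusnady,Li}, together with its consequence for uniqueness.

\begin{lemma}\label{lem:ratio}
Suppose that a linear Gaussian kernel $K^*$ with simulated density $q^*$ minimizes $J$ over all kernels. For a kernel $K$, let $L=q(Y|HM)/q^*(Y|HM)$. Then $\E[L]\le1$. If $L=1$ almost surely, or if $J(K)=J(K^*)$, then $K(\cdot|x)=K^*(\cdot|x)$ for almost every $x$.
\end{lemma}

\begin{IEEEproof}
Comparing $K^*$ with $(1-\epsilon)K^*+\epsilon K$ gives
\begin{align*}
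\E\big[\epsilon^{-1}\log(1+\epsilon(L-1))\big]\le0 .
\end{align*}
For $0<\epsilon\le1/2$, the integrand is at least $-2\log2$, and it increases to $L-1$ as $\epsilon\downarrow0$. Monotone convergence gives $\E[L]\le1$. Consequently,
\begin{align*}
J(K)-J(K^*)=\E[-\log L]\ge\E[1-L]\ge0,
\end{align*}
and $J(K)=J(K^*)$ forces $L=1$ almost surely.

Suppose that $L=1$ almost surely. As $H$ has full row rank, the pair $(HM,Y)$ has a positive density. Hence $q(\cdot|s)=q^*(\cdot|s)$ almost everywhere for almost every $s$. For such $s$, this density integrates to one, so $Q^K_s=Q^{K^*}_s$. For each Borel set $\mathcal B$, the bounded function $K(\mathcal B|\cdot)-K^*(\mathcal B|\cdot)$ thus has zero convolution with $\varphi$. Since the Fourier transform of $\varphi$ has no zeros, this function vanishes almost everywhere. Applying this to the countably many rectangles with rational vertices completes the proof.
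\end{IEEEproof}

\end{document}
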